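\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{Def}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}

\begin{document}

\title[A short proof of blow-up]{A short proof of blow-up for the wave
equation with scale-invariant damping and combined nonlinearities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the blow-up theorem of Hamouda and Hamza for
\[
(E)\qquad u_{tt}-\Delta u+\frac{\mu}{1+t}u_t=|u_t|^p+|u|^q
\quad\text{in }\R^N\times[0,\infty).
\]
It gives their lifespan bound for all $N\ge1$, $\mu>0$ and $p,q>1$ with
$(q-1)((N+\mu-1)p-2)<4$. The proof uses no solution of the adjoint equation,
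no Bessel function in time, no iteration and no Kato-type lemma. The main
point is that, for a weighted average $U$ of the solution, the product
$e^{-2t}(1+t)^{\mu}UU'$ is nondecreasing because $z+1/z\ge2$. The same
computation gives their second theorem, on $(E)$ without the term $|u|^q$,
including the endpoint $p=p_G(N+\mu)$.
\end{abstract}

\maketitle

\section{Introduction}

This article concerns the Cauchy problems
\begin{equation}\label{G-sys}
\left\{
\begin{array}{l}
\displaystyle u_{tt}-\Delta u+\frac{\mu}{1+t}u_t=a|u_t|^p+b|u|^q
\quad\text{in }\R^N\times[0,\infty),\\[2mm]
u(x,0)=\e f(x),\quad u_t(x,0)=\e g(x),\quad x\in\R^N.
\end{array}
\right.
\end{equation}
Here $N\ge1$, $p,q>1$, $\mu\ge0$ and $a,b\in\{0,1\}$. The data $f,g$ are
nonnegative and supported in $\{|x|\le R\}$, and $\e>0$ is small. The damping
is called \emph{scale-invariant} because the linear equation is preserved when
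$x$ and $1+t$ are dilated by the same factor; see \cite{Wirth} for the linear
theory.

Suppose first that $\mu=0$. For $(a,b)=(0,1)$, small solutions blow up when $q$
is at most the Strauss exponent $q_S(N)$, the positive root of
$(N-1)q^2-(N+1)q-2=0$; see \cite{John,YZ} and the references there. For
$(a,b)=(1,0)$ they blow up when $p$ is at most the Glassey exponent
\[
p_G(N):=1+\frac{2}{N-1};
\]
see \cite{Zhou}. (Both exponents are infinite for $N=1$.) For $(a,b)=(1,1)$,
Han and Zhou \cite{HZ} found a further blow-up region, given by
\begin{equation}\label{lambda}
\lambda(p,q,N):=(q-1)\big((N-1)p-2\big)<4.
\end{equation}
The corresponding existence theory is studied in \cite{HWY}.

When $\mu>0$, the dimension in these conditions is shifted. For $(a,b)=(0,1)$
we refer to \cite{IS}. For $(a,b)=(1,0)$, Lai and Takamura \cite{LT2} proved
blow-up for $p\le p_G(N+2\mu)$, and Palmieri and Tu \cite{PT} enlarged this
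range, reaching $p_G(N+\mu)$ when $\mu\ge2$. For $(a,b)=(1,1)$, Hamouda and
Hamza \cite{HH0} first obtained the condition $\lambda(p,q,N+2\mu)<4$ with
$\mu<N(q-1)/2$. In \cite{HH} they reached the shift $N+\mu$, for every $\mu>0$,
both for
\begin{equation}\label{T-sys}
u_{tt}-\Delta u+\frac{\mu}{1+t}u_t=|u_t|^p+|u|^q
\end{equation}
and for
\begin{equation}\label{T-sys-bis}
u_{tt}-\Delta u+\frac{\mu}{1+t}u_t=|u_t|^p,
\end{equation}
with the initial conditions of \eqref{G-sys}.

The difficulty in \cite{HH} is to bound a weighted average of $u_t$ from below
with a loss of $(1+t)^{-\mu/2}$ only. This is done by solving the adjoint
equation with a modified Bessel function and estimating two functionals in
turn, with the help of a positivity lemma from \cite{HH0}. A Kato-type
argument, which separates $\mu<2$ from $\mu\ge2$, then gives blow-up for
\eqref{T-sys}. The critical case of \eqref{T-sys-bis} is reached through a
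comparison with a further functional.

Other approaches have appeared since. According to its abstract, \cite{Chen}
treats both equations with test functions built from the solution of an
ordinary differential equation; a method of this kind was developed for
Tricomi equations in \cite{LS}. Hamza \cite{Hamza} studies \eqref{T-sys-bis}
with a mass term and replaces the Bessel function by an explicit weight
depending on a parameter $d>\mu$. His lifespan bound then has $N+d$ in place of
$N+\mu$, and the endpoint is excluded.

Our aim is to prove both theorems of \cite{HH}, with no loss, without
constructing any adjoint solution or subsolution. We average $u$ against a
function of $x$ alone. The average $U$ satisfies
$U''+\frac{\mu}{1+t}U'\ge U$, and so, as long as $U,U'>0$,
\[
\big(\log(UU')\big)'\ \ge\ \frac{U'}{U}+\frac{U}{U'}-\frac{\mu}{1+t}
\ \ge\ 2-\frac{\mu}{1+t}.
\]
Thus the \emph{product} $UU'$ loses at most a factor $(1+t)^{-\mu}$. Since
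$U'/U$ stays bounded below, $U'$ loses at most $(1+t)^{-\mu/2}$, which is the
required estimate.

We have not found this use of $UU'$ in the literature on \eqref{G-sys}. The
other ingredients are known. The spatial weight is that of Yordanov and Zhang
\cite{YZ}, and the lower bound for $U'/U$ is a standard Riccati-type
comparison. The plan of bounding $\int|u_t|^p\,dx$ from below and then using
the term $|u|^q$ comes from \cite{HZ,LT3,HH}. We carry out its second half by
the rescaled test function method \cite{MP,Zhang}, which Ikeda, Sobajima and
Wakasa \cite{ISW} applied to combined nonlinearities when $\mu=0$.

Section \ref{sec-main} contains the definition of solutions and the two
theorems. The estimates on $U$ are established in Section \ref{aux}, and the
theorems are deduced in Sections \ref{proof} and \ref{sec-ut}. The Appendix
proves the one classical estimate that we use, so no proof depends on a cited
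result.

\section{Main Results}\label{sec-main}

We work with the same solutions as \cite{HH}. Write $\mathcal N$ for the
right-hand side of \eqref{T-sys} or \eqref{T-sys-bis}.

\begin{Def}\label{def1}
An energy solution on $[0,T)$ is a function
\[
u\in\mathcal C([0,T),H^1(\R^N))\cap\mathcal C^1([0,T),L^2(\R^N))
\]
with $u(\cdot,0)=\e f$, $u_t(\cdot,0)=\e g$ and
$\mathcal N\in L^1_{loc}(\R^N\times(0,T))$, such that
\begin{multline}\label{weak}
\int_{\R^N}u_t(x,t)\Phi(x,t)\,dx-\e\int_{\R^N}g(x)\Phi(x,0)\,dx\\
+\int_0^t\!\!\int_{\R^N}\Big(-u_t\Phi_t+\nabla u\cdot\nabla\Phi
+\frac{\mu}{1+s}u_t\Phi\Big)dx\,ds
=\int_0^t\!\!\int_{\R^N}\mathcal N\,\Phi\,dx\,ds
\end{multline}
for every $\Phi\in\mathcal C_0^\infty(\R^N\times[0,T))$ and every $t\in[0,T)$.
\end{Def}

Both theorems are stated under the following hypothesis.

\medskip
\noindent\textbf{(H)} \emph{We have $N\ge1$, $\mu>0$ and $0<\e\le1$. The
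functions $f\in H^1(\R^N)$ and $g\in L^2(\R^N)$ are nonnegative and supported
in $\{|x|\le R\}$, and neither is identically zero. The function $u$ is an
energy solution on $[0,T_\e)$, where $0<T_\e\le\infty$, and
$\operatorname{supp}u\subset\{(x,t):|x|\le t+R\}$.}
\medskip

\begin{theo}\label{blowup}
Let $p,q>1$ satisfy $\lambda(p,q,N+\mu)<4$, and assume {\rm(H)} for equation
\eqref{T-sys}. Then
\[
T_\e\le C\,\e^{-\frac{2p(q-1)}{4-\lambda(p,q,N+\mu)}},
\]
where $C$ depends only on $f,g,N,R,p,q,\mu$.
\end{theo}

\begin{theo}\label{th_u_t}
Let $1<p\le p_G(N+\mu)$, and assume {\rm(H)} for equation \eqref{T-sys-bis}.
Then
\[
T_\e\le
\begin{cases}
C\,\e^{-\frac{2(p-1)}{2-(N+\mu-1)(p-1)}}&\text{if }p<p_G(N+\mu),\\[1mm]
\exp\big(C\e^{-(p-1)}\big)&\text{if }p=p_G(N+\mu),
\end{cases}
\]
where $C$ depends only on $f,g,N,R,p,\mu$.
\end{theo}

\begin{rem}
These are the two main theorems of \cite{HH}, with $\e_0=1$. There, the first
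one also assumes $p>p_G(N+\mu)$, $q>q_S(N+\mu)$, and $q\le 2N/(N-2)$ if
$N\ge3$. Our proof needs none of these three conditions.
\end{rem}

\section{Some auxiliary results}\label{aux}

In this section we assume (H) for either equation. The letters $c$ and $C$
stand for positive constants that depend only on $f,g,N,R,p,q,\mu$. Since $u$
vanishes for $|x|>t+R$, multiplication by a cut-off shows that \eqref{weak}
holds for every smooth $\Phi$, compactly supported or not.

Following \cite{YZ}, let
\[
\phi(x):=\int_{S^{N-1}}e^{x\cdot\omega}\,d\omega\quad(N\ge2),
\qquad \phi(x):=e^x+e^{-x}\quad(N=1).
\]
Then $\phi>0$ and $\Delta\phi=\phi$. The next estimate is classical; its proof
is recalled in the Appendix.

\begin{lem}[\cite{YZ}]\label{lem1}
For every $r\ge1$ there is $C_r=C_r(N,R)$ such that
\[
\int_{|x|\le t+R}\phi^r\,dx\le C_r\,e^{rt}(1+t)^{(N-1)(1-\frac r2)}
\qquad\text{for all }t\ge0.
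\]
\end{lem}

For $0\le t<T_\e$ we set
\[
U(t):=\int_{\R^N}u\,\phi\,dx,\qquad
V(t):=\int_{\R^N}u_t\,\phi\,dx,\qquad
h(t):=\int_{\R^N}\mathcal N\,\phi\,dx\ \ge0 .
\]
Take $\Phi=\phi$ in \eqref{weak} and use $\int\nabla u\cdot\nabla\phi\,dx=-U$.
We find that $U$ is $\mathcal C^1$, that $V$ is locally absolutely continuous
on $[0,T_\e)$, and that
\begin{equation}\label{ode}
U'=V,\qquad V'+\frac{\mu}{1+t}V=U+h\quad\text{a.e.}
\end{equation}
The values $U(0)=\e\int f\phi\,dx$ and $V(0)=\e\int g\phi\,dx$ are positive,
and their ratio does not depend on $\e$. We may therefore fix $\kappa>0$,
independent of $\e$, such that
\begin{equation}\label{kappa}
\kappa\,U(0)<V(0)\qquad\text{and}\qquad\kappa(\mu+\kappa)\le1 .
\end{equation}

\begin{lem}\label{cone}
We have $V>\kappa U>0$ on $[0,T_\e)$.
\end{lem}

\begin{proof}
Put $D:=V-\kappa U$, so that $D(0)>0$. Let $[0,t_0]\subset[0,T_\e)$ be an
interval on which $D\ge0$. On it $U'\ge\kappa U$, hence $U>0$ and $V>0$. By
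\eqref{ode} and \eqref{kappa},
\[
D'\ \ge\ U-(\mu+\kappa)V
\ =\ \big(1-\kappa(\mu+\kappa)\big)U-(\mu+\kappa)D\ \ge\ -(\mu+\kappa)D
\]
a.e.\ on $[0,t_0]$. Thus $D(t_0)\ge D(0)e^{-(\mu+\kappa)t_0}>0$. So $D$ has no
first zero, and $D>0$, $U>0$ on $[0,T_\e)$.
\end{proof}

The following lemma is the key step.

\begin{lem}\label{key}
The positive function $W(t):=e^{-2t}(1+t)^{\mu}\,U(t)V(t)$ satisfies
\begin{equation}\label{W}
\frac{W'}{W}\ \ge\ \frac hV\ \ge\ 0\qquad\text{a.e.\ on }[0,T_\e).
\end{equation}
Moreover, for all $t\in[0,T_\e)$,
\begin{equation}\label{V}
e^{-t}(1+t)^{\frac\mu2}\,V(t)\ \ge\ \sqrt{\kappa W(t)}\ \ge\ c\,\e .
\end{equation}
\end{lem}

\begin{proof}
By \eqref{ode} and Lemma \ref{cone},
\[
\frac{W'}{W}=-2+\frac{\mu}{1+t}+\frac{U'}{U}+\frac{V'}{V}
=\Big(\frac VU+\frac UV-2\Big)+\frac hV\ \ge\ \frac hV .
\]
Hence $W(t)\ge W(0)=U(0)V(0)=c\,\e^2$. Since $V^2\ge\kappa UV$, we get
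\eqref{V}.
\end{proof}

\section{Proof of Theorem \ref{blowup}}\label{proof}

We compare a lower and an upper bound for a space-time integral of $|u_t|^p$.
Let $p'$ and $q'$ be the conjugate exponents of $p$ and $q$.

H\"older's inequality, \eqref{V} and Lemma \ref{lem1} with $r=p'$ give
\begin{equation}\label{lower}
\int_{\R^N}|u_t|^p\,dx\ \ge\ V^p\Big(\int_{|x|\le t+R}\phi^{p'}dx\Big)^{1-p}
\ \ge\ c\,\e^p(1+t)^{N-1-\frac{(N+\mu-1)p}{2}} .
\end{equation}

We may assume $T_\e>1$, since $\e\le1$. Fix an integer $k\ge2q'$ and a nonzero
$\eta\in\mathcal C_0^\infty((\frac12,1))$ with $0\le\eta\le1$. For
$1\le\tau<T_\e$ let $\chi(t):=\eta(t/\tau)^k$. On the support of $\chi$ we have
$\tau/2\le1+t\le2\tau$. As $k-2\ge k/q$, it follows that
\[
\Big|\chi''-\Big(\frac{\mu\chi}{1+t}\Big)'\Big|
\ \le\ C\tau^{-2}\,\eta(t/\tau)^{k-2}\ \le\ C\tau^{-2}\chi^{1/q}.
\]
Apply \eqref{weak} at time $\tau$ with $\Phi=\chi$, integrate by parts in time,
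and use Young's inequality. All integrals below are over
$\{0<t<\tau,\ |x|\le t+R\}$, a set of measure at most $C\tau^{N+1}$. We obtain
\begin{align*}
\iint\big(|u_t|^p+|u|^q\big)\chi\,dx\,dt
&=\iint u\,\Big(\chi''-\Big(\frac{\mu\chi}{1+t}\Big)'\Big)dx\,dt\\
&\le\iint|u|^q\chi\,dx\,dt+C\tau^{N+1-2q'} .
\end{align*}
The integral of $|u|^q\chi$ is finite, so it cancels. With \eqref{lower}, this
leaves
\[
c\,\e^p\,\tau^{N-\frac{(N+\mu-1)p}{2}}\ \le\ \iint|u_t|^p\chi\,dx\,dt
\ \le\ C\tau^{N+1-2q'} .
\]
Finally,
\[
2q'-1-\frac{(N+\mu-1)p}{2}=\frac{2}{q-1}-\frac{(N+\mu-1)p-2}{2}
=\frac{4-\lambda(p,q,N+\mu)}{2(q-1)}>0 .
\]
Therefore $\tau\le C\e^{-\frac{2p(q-1)}{4-\lambda(p,q,N+\mu)}}$, and we
conclude by letting $\tau\uparrow T_\e$.\hfill$\Box$

\section{Proof of Theorem \ref{th_u_t}}\label{sec-ut}

This time we keep the term $h/V$ in \eqref{W}. Let
$\theta:=\frac12(N+\mu-1)(p-1)$. Then $\theta\le1$, with equality exactly when
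$p=p_G(N+\mu)$. H\"older's inequality gives
$h\ge V^p\big(\int_{|x|\le t+R}\phi\,dx\big)^{1-p}$. By \eqref{W}, Lemma
\ref{lem1} with $r=1$, and \eqref{V},
\[
\frac{W'}{W}\ \ge\ \frac hV\ \ge\
c\,\Big(e^{-t}(1+t)^{-\frac{N-1}{2}}\,V\Big)^{p-1}
\ \ge\ c\,(1+t)^{-\theta}\,W^{\frac{p-1}{2}}\qquad\text{a.e.}
\]
Divide by $W^{\frac{p-1}{2}}$ and integrate. For every $t<T_\e$ we get
\begin{equation}\label{final}
\int_0^{t}(1+s)^{-\theta}\,ds\ \le\ C\,W(0)^{-\frac{p-1}{2}}
\ \le\ C\e^{-(p-1)} .
\end{equation}
Let $t\uparrow T_\e$ and recall that $\e\le1$. If $\theta<1$, then
$T_\e\le C\e^{-(p-1)/(1-\theta)}$, which is the first bound. If $\theta=1$,
then $\log(1+T_\e)\le C\e^{-(p-1)}$, which is the second.\hfill$\Box$

\begin{rem}
Sections \ref{aux} and \ref{sec-ut} do not use the special form of the damping.
Replace $\mu/(1+t)$ by any bounded continuous $\beta(t)\ge0$, and put
$m(t):=\exp\int_0^t\beta(s)\,ds$. The same lines apply with $\sup\beta$ in
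place of $\mu$ in \eqref{kappa} and Lemma \ref{cone}, and with $m(t)$ in place
of $(1+t)^\mu$ in Lemma \ref{key}. Inequality \eqref{final} becomes
\[
\int_0^{T_\e}\big((1+s)^{N-1}m(s)\big)^{-\frac{p-1}{2}}\,ds\le C\e^{-(p-1)} .
\]
For example, let $\beta(t)=\mu/((e+t)\log(e+t))$, $N\ge2$ and $p=p_G(N)$. Then
$T_\e<\infty$ whenever $\mu\le N-1$. The range $\mu\le(N-1)/2$ was obtained in
\cite{NP}.
\end{rem}

\section{Appendix}

We prove Lemma \ref{lem1}. First,
\begin{equation}\label{phi}
\phi(x)\le C\,e^{s}(1+s)^{-\frac{N-1}{2}},\qquad s=|x|.
\end{equation}
This is clear for $N=1$. For $N\ge2$, use $\cos\alpha\le1-2\alpha^2/\pi^2$ and
$\sin\alpha\le\alpha$ on $[0,\pi]$ to write
\[
\phi(x)=|S^{N-2}|\int_0^\pi e^{s\cos\alpha}\sin^{N-2}\alpha\,d\alpha
\le Ce^{s}\int_0^\pi e^{-2s\alpha^2/\pi^2}\alpha^{N-2}\,d\alpha .
\]
The last integral is at most $C\min\{1,s^{-(N-1)/2}\}$, which gives
\eqref{phi}.

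Now let $L:=t+R$ and $\gamma:=(N-1)(1-\frac r2)$. For $0\le s\le L$ we have
$1+s\le1+L\le(1+s)(1+L-s)$, and so
$(1+s)^\gamma\le(1+L)^\gamma(1+L-s)^{|\gamma|}$. In polar coordinates,
\eqref{phi} yields
\[
\int_{|x|\le L}\phi^r\,dx\le C\int_0^Le^{rs}(1+s)^\gamma\,ds
\le C\,e^{rL}(1+L)^\gamma\int_0^\infty e^{-r\sigma}(1+\sigma)^{|\gamma|}\,d\sigma ,
\]
where $C$ depends on $N$ and $r$. The last integral is finite, and
$1+t\le 1+L\le(1+R)(1+t)$. The lemma follows.\hfill$\Box$

\end{document}
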